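\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{propose}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fn}{\mathfrak{n}}
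\newcommand{\fS}{\mathfrak{S}}

\begin{document}
\title{Hom-finite tensor categories of infinite length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct rigid abelian symmetric tensor categories, generated by one object, in which all spaces of morphisms are finite dimensional and the generator has infinite length. Thus Deligne's result that finite length implies Hom-finiteness has no converse, in any characteristic. The proper non-zero subobjects of the generator can form any prescribed chain, and the unit can be the only simple object. Over the complex numbers the sum of all the Ext groups between any two objects is finite dimensional as well.
\end{abstract}
\maketitle

\section*{Introduction}
Two finiteness conditions are usually imposed on a rigid abelian tensor category: that its objects have finite length, and that its spaces of morphisms are finite dimensional. The first implies the second. This paper settles the converse problem in the negative, and shows that finiteness of all the higher Ext groups does not help. I know of no earlier counterexample. One limitation should be stated at once: our categories are generated by a single object, but not by finitely many morphisms (see Remark~\ref{limit}).

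\subsubsection*{Finiteness conditions}
Both conditions appear in \cite[2.12]{D1}, and a tensor category satisfying them is now called \emph{pre-Tannakian}. Deligne proved in \cite[Prop.~1.1]{D2} that finite length implies Hom-finiteness. He also gave in \cite[2.19]{D1} a tensor category with an object $X$ of infinite length. There $X$ is made to split off more and more copies of the unit, so that $\Hom(\one,X)$ is infinite dimensional.

This defect is not easily avoided. An object of a Hom-finite category has a bounded number of direct summands, so an infinite chain has to be built from non-split extensions. Moreover, if $X$ has a filtration with $m$ non-zero factors then the unit occurs at least $m$ times as a composition factor of $X^\vee\otimes X$. No subquotient of $X^\vee\otimes X$ may have infinitely many of these factors in its socle, and the same is required of all the other tensor constructions on $X$.

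\subsubsection*{Infinite flags}
Our result is the following (see Theorems~\ref{homfin}, \ref{simple}, \ref{extfin} and Proposition~\ref{chain}).

\begin{main}
Let $F$ be a field and let $I$ be a totally ordered set. There are an ultrapower $k$ of $F$ and a tensor category $\cT_I$ over $k$, generated by one object $V$, with the following properties.
\begin{enumerate}
\item[(a)] The space $\Hom(X,Y)$ is finite dimensional for all objects $X,Y$, and $\End(V^{\otimes m})=k\fS_m$ for all $m$.
\item[(b)] The proper non-zero subobjects of $V$ form a chain isomorphic to $I$. Hence $V$ has infinite length if $I$ is infinite.
\item[(c)] If $I$ is non-empty, dense and without endpoints, the only objects of finite length are the finite sums of copies of $\one$.
\item[(d)] If $F$ has characteristic zero, then $\bigoplus_{i\geq 0}\Ext^i(X,Y)$ is finite dimensional for all objects $X,Y$.
\end{enumerate}
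If $F$ is finite then $k=F$. If $F=\C$ and $I$ is countable then $k\cong\C$.
\end{main}

The ingredients are known. The use of ultraproducts to produce tensor categories, among them the interpolation categories of \cite{D3}, is due to Deligne and was developed by Harman \cite{H2}. Parabolic subalgebras in complex rank are studied by Etingof \cite{E}. Restriction to a Borel subgroup preserves morphisms and Ext groups by \cite{CPSK}. What we add is to refine a flag infinitely often, while admitting only those representations which extend to the stabiliser of some \emph{finite} part of the flag. Each refinement creates new subobjects and no new morphisms between old objects. In positive characteristic we also need a bound on lengths due to Harman \cite{H1}.

\subsubsection*{Sharpness}
Hom-finiteness does imply finite length if there is a non-zero projective object. An object $X$ also has finite length as soon as $\dim\End(X^{\otimes m})<m!$ for one value of $m$; this is known from \cite{D2} and \cite{CEO}. Both facts are proved in \S\ref{sharp}. By the second one, the dimensions in (a) are the smallest possible for an object of infinite length.

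\section*{Notation}
A \emph{tensor category} over a field $k$ is an essentially small $k$-linear abelian rigid symmetric monoidal category with $\End(\one)=k$. Its tensor product is exact and $\one$ is simple (see \cite[Prop.~1.16 \& 1.17]{DM}). It is \emph{generated} by $V$ if every object is a subquotient of a finite sum of objects $V^{\otimes a}\otimes (V^\vee)^{\otimes b}$. It is \emph{Hom-finite} if all spaces of morphisms are finite dimensional. We write $\Ext^i$ for Yoneda Ext and $\fS_m$ for the symmetric group.

Algebraic groups over $F$ are regarded as group schemes, and their modules are rational modules. We write $\Rep G$ for the category of finite dimensional $G$-modules.

\section{Preliminaries on ultraproducts and parabolic subgroups}

\subsection{Ultraproducts}\label{ultra}
Let $\cU$ be an ultrafilter on a set of indices $\alpha$. A property holds for \emph{almost all} $\alpha$ if it holds on a member of $\cU$. Let $k=\prod_\cU F$. An ultraproduct of $F$-vector spaces is a $k$-vector space, and it has dimension at most $d$ if almost all the factors have dimension at most $d$.

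Given algebraic groups $G(\alpha)$ over $F$, let $\prod_\cU\Rep G(\alpha)$ be the category of families $X=(X(\alpha))$ with $X(\alpha)\in\Rep G(\alpha)$, where
$$\Hom(X,Y)=\prod\nolimits_\cU\Hom_{G(\alpha)}(X(\alpha),Y(\alpha)).$$
It is a tensor category over $k$. Kernels, cokernels, tensor products and duals are computed termwise. An object is zero if and only if almost all its terms are zero.

\subsection{Restriction to a Borel subgroup}
Let $B\subset\GL_n$ be the group of upper triangular matrices. Let $P\supseteq B$ be the group of block upper triangular matrices with some given block sizes. The quotient $P/B$ is a product of flag varieties. The following is well known (see \cite{CPSK} and \cite[II.4]{J}).

\begin{lemma}\label{restrict}
The restriction $\Rep P\to\Rep B$ is fully faithful. For every $P$-module $Z$ and every $i\geq0$ we have $H^i(P,Z)\cong H^i(B,Z)$.
\end{lemma}
\begin{proof}
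Let $f:X\to Y$ be a $B$-linear map between finite dimensional $P$-modules. The morphism $p\mapsto pfp^{-1}$ from $P$ to the affine space $\Hom_F(X,Y)$ factors through $P/B$. It is constant because $H^0(P/B,\cO)=F$. Hence $f$ is $P$-linear.

We also have $H^j(P/B,\cO)=0$ for $j>0$. By the tensor identity, $\Ind_B^PZ=Z$ and $R^j\Ind_B^PZ=0$ for $j>0$. The second claim follows from the spectral sequence $H^i(P,R^j\Ind_B^PZ)\Rightarrow H^{i+j}(B,Z)$ of \cite[I.4.5]{J}.
\end{proof}

\subsection{Permutation modules}
Let $M_n=F^n$ be the permutation module of $\fS_n$. Recall that the simple $F\fS_n$-modules are absolutely simple over every field $F$.

\begin{lemma}\label{perm}
For fixed $F$ and $r$, the length of the $\fS_n$-module $M_n^{\otimes r}$ is bounded independently of $n$.
\end{lemma}
\begin{proof}
In characteristic zero the module is semisimple, so its length is at most the dimension of its endomorphism algebra. This is the number of orbits of $\fS_n$ on $\{1,\dots,n\}^{2r}$, which is at most the number of partitions of a set with $2r$ elements.

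In positive characteristic this is due to Harman \cite{H1}. He proves that, for a finitely generated FI-module, the multiplicities of the composition factors in degree $n$ are eventually periodic in $n$, the factors being labelled by a fixed finite set of partitions padded with a long first row. The modules $M_n^{\otimes r}$ form a finitely generated FI-module.
\end{proof}

\section{The tensor category of a flag}
Fix a field $F$ and a totally ordered set $I$.

\subsection{Finite models}\label{models}
Our indices are the pairs $\alpha=(S_\alpha,n_\alpha)$, where $S_\alpha\subseteq I$ is finite and $n_\alpha\geq1$ is an integer. Choose an ultrafilter $\cU$ containing the sets
$$\{\alpha\mid S\subseteq S_\alpha,\ n\leq n_\alpha\}$$
for all finite $S\subseteq I$ and all $n$. This is possible since these sets have the finite intersection property.

Put $k=\prod_\cU F$. If $F$ is finite then $k=F$. If $F=\C$ and $I$ is countable, the set of indices is countable. Then $k$ is an algebraically closed field of characteristic zero and cardinality $2^{\aleph_0}$, so that $k\cong\C$.

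Let $V(\alpha)=F^{n_\alpha(|S_\alpha|+1)}$. For $x\in I$ let $V_x(\alpha)$ be the span of the first
$$n_\alpha\cdot|\{y\in S_\alpha\mid y\leq x\}|$$
basis vectors. Let $B(\alpha)\subset\GL(V(\alpha))$ be the group of upper triangular matrices. For a finite subset $S\subseteq I$ let $P_S(\alpha)\supseteq B(\alpha)$ be the stabiliser of the subspaces $V_x(\alpha)$ with $x\in S$.

Write $s=|S|$ and suppose that $S\subseteq S_\alpha$, as is the case for almost all $\alpha$. Then these subspaces cut the basis into $s+1$ consecutive blocks, each of size at least $n_\alpha$. We denote the corresponding decomposition by
\begin{equation}\label{blocks}
V(\alpha)=V^0\oplus V^1\oplus\dots\oplus V^s.
\end{equation}
The group $P_S(\alpha)$ is the semidirect product of $L_S(\alpha)=\prod_j\GL(V^j)$ and its unipotent radical $N_S(\alpha)$. Let $W_S(\alpha)$ be the group of permutation matrices in $L_S(\alpha)$.

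\subsection{Bounded objects}
Put
$$\cB=\prod\nolimits_\cU\Rep B(\alpha).$$
The families above define objects $V$ and $V_x$ of $\cB$. Consider the self-dual object
$$E=\one\oplus\one\oplus V\oplus V^\vee.$$

\begin{defn}\label{type}
Let $S\subseteq I$ be finite and let $r\geq0$. An object $X$ of $\cB$ has \emph{type $(S,r)$} if, for almost all $\alpha$, the module $X(\alpha)$ is isomorphic to the restriction to $B(\alpha)$ of a subquotient of the $P_S(\alpha)$-module $E(\alpha)^{\otimes r}$. Denote by $\cT_I$ the full subcategory of $\cB$ of the objects having some type.
\end{defn}

If $X$ has type $(S,r)$, the extension of the action on $X(\alpha)$ from $B(\alpha)$ to $P_S(\alpha)$ is unique by Lemma~\ref{restrict}. We use it without further mention. An object of type $(S,r)$ also has type $(S',r')$ whenever $S\subseteq S'$ and $r\leq r'$. Hence finitely many objects of $\cT_I$ always have a common type.

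\begin{propose}\label{tensor}
The subcategory $\cT_I\subseteq\cB$ is closed under finite sums, tensor products, duals, kernels and cokernels. It is a tensor category over $k$ generated by $V$.
\end{propose}
\begin{proof}
The objects $\one$ and $V$ have type $(\emptyset,1)$. Let $X$ and $Y$ have type $(S,r)$. Then $X^\vee$ has type $(S,r)$ and $X\otimes Y$ has type $(S,2r)$. Since $\one\oplus\one$ is a summand of $E$, the sum $X\oplus Y$ has type $(S,r+1)$.

Let $f:X\to Y$ be a morphism of $\cB$, represented by maps $f(\alpha)$. By Lemma~\ref{restrict} almost all the $f(\alpha)$ are $P_S(\alpha)$-linear. So the kernel and the cokernel of $f$ have type $(S,r)$.

Finally, write $X(\alpha)\cong X'(\alpha)/X''(\alpha)$ with $P_S(\alpha)$-submodules $X''(\alpha)\subseteq X'(\alpha)$ of $E(\alpha)^{\otimes r}$. Both $X'$ and $X''$ have type $(S,r)$. Hence $X$ is a subquotient of $E^{\otimes r}$ inside $\cT_I$.
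\end{proof}

\subsection{Morphisms}

\begin{lemma}\label{bound}
For every type $(S,r)$ there is an integer $C(S,r)$ with the following property. If $X$ has type $(S,r)$ then, for almost all $\alpha$, the $W_S(\alpha)$-module $X(\alpha)$ has length at most $C(S,r)$.
\end{lemma}
\begin{proof}
It suffices to treat $X=E^{\otimes r}$. With the notation of \eqref{blocks}, let $d_j=\dim V^j$, so that $W_S(\alpha)=\prod_j\fS_{d_j}$. Both $V^j$ and its dual restrict to $M_{d_j}$. Therefore $E(\alpha)^{\otimes r}$ is a direct sum of $(2s+4)^r$ modules of the form
$$M_{d_0}^{\otimes r_0}\boxtimes\dots\boxtimes M_{d_s}^{\otimes r_s},\qquad r_0+\dots+r_s\leq r.$$
An external product of absolutely simple modules is simple. So the length of such a module is the product of the lengths of its factors, and we conclude by Lemma~\ref{perm}.
\end{proof}

\begin{thm}\label{homfin}
The category $\cT_I$ is Hom-finite, and $\End(V^{\otimes m})=k\fS_m$ for all $m$.
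\end{thm}
\begin{proof}
Let $X$ and $Y$ have type $(S,r)$. By Lemma~\ref{restrict}, for almost all $\alpha$ we have
$$\Hom_{B(\alpha)}(X(\alpha),Y(\alpha))=\Hom_{P_S(\alpha)}(X(\alpha),Y(\alpha)),$$
and this space is contained in $\Hom_{W_S(\alpha)}(X(\alpha),Y(\alpha))$. As the simple $W_S(\alpha)$-modules are absolutely simple, the dimension of the latter is at most the product of the two lengths. By Lemma~\ref{bound} we get
$$\dim_k\Hom(X,Y)\leq C(S,r)^2.$$

The object $V^{\otimes m}$ has type $(\emptyset,m)$. Its endomorphism algebra is thus the ultraproduct of the algebras $\End_{\GL(V(\alpha))}(V(\alpha)^{\otimes m})$. For almost all $\alpha$ we have $\dim V(\alpha)\geq m$. The module $V(\alpha)^{\otimes m}$ is then generated by the tensor $e_1\otimes\dots\otimes e_m$ of the first $m$ basis vectors. The $m!$ permutations of this tensor form a basis of its weight space. So each of these algebras is $F\fS_m$.
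\end{proof}

\begin{remark}
The finiteness of $S$ in Definition~\ref{type} is essential. The Lie algebra of $B(\alpha)$ modulo the strictly upper triangular matrices is a trivial $B(\alpha)$-module of dimension $\dim V(\alpha)$. It defines a subquotient $D$ of $V\otimes V^\vee$ in $\cB$ with $\Hom(\one,D)$ infinite dimensional. Thus $\cT_I$ is a full abelian subcategory of $\cB$ which is not closed under subquotients.
\end{remark}

\section{Subobjects and simple objects}

\subsection{The generator}

\begin{propose}\label{chain}
The map $x\mapsto V_x$ is an order isomorphism from $I$ onto the set of proper non-zero subobjects of $V$ in $\cT_I$.
\end{propose}
\begin{proof}
The object $V_x$ has type $(\{x\},1)$. If $x\in S_\alpha$ then $V_x(\alpha)$ is proper and non-zero. If $x<y$ both lie in $S_\alpha$ then $V_x(\alpha)\subsetneq V_y(\alpha)$. So the map is well defined and strictly increasing.

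Let $X\to V$ be a monomorphism of $\cT_I$, with $X$ of type $(S,r)$. For almost all $\alpha$ it identifies $X(\alpha)$ with a $P_S(\alpha)$-submodule of $V(\alpha)$. The only such submodules are $0$, $V(\alpha)$ and the $V_x(\alpha)$ with $x\in S$. Since $S$ is finite, one of these cases occurs for almost all $\alpha$.
\end{proof}

\begin{cor}
Over $\C$, and over every finite field, there is a Hom-finite tensor category generated by an object which is neither noetherian nor artinian. Over a finite field, the set of subobjects of the generator can have any infinite cardinality.
\end{cor}
\begin{proof}
For the first claim take $I=\Q$. For the second take $I$ of the required cardinality. Apply Theorem~\ref{homfin}, Propositions~\ref{tensor} and~\ref{chain}, and the description of $k$ in \S\ref{models}.
\end{proof}

\subsection{Dense flags}

\begin{thm}\label{simple}
Assume that $I$ is non-empty, dense and without endpoints. Then every object of finite length of $\cT_I$ is a finite sum of copies of $\one$.
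\end{thm}
\begin{proof}
First let $X$ be simple, of type $(S,r)$. The set $S$ divides the rest of $I$ into $s+1$ open intervals, and by assumption none is empty. Let $S'$ be obtained from $S$ by adding one point in each of them.

For almost all $\alpha$ the $P_{S'}(\alpha)$-module $X(\alpha)$ is simple. Otherwise we could choose a proper non-zero submodule for almost all $\alpha$, and these would define a proper non-zero subobject of $X$ of type $(S',r)$. The unipotent radical $N_{S'}(\alpha)$ has a non-zero fixed vector in $X(\alpha)$, and its fixed vectors form a submodule. So it acts trivially.

Now consider the kernel of the action of the larger group $P_S(\alpha)$ on $X(\alpha)$. It is a normal subgroup containing $N_{S'}(\alpha)$. For $S'\subseteq S_\alpha$, the group $N_{S'}(\alpha)$ contains $N_S(\alpha)$ and a root subgroup of each factor $\GL(V^j)$ of $L_S(\alpha)$. Conjugating by $W_S(\alpha)$, we see that the kernel contains all the root subgroups of $P_S(\alpha)$. The action therefore factors through the split torus given by the determinants of the blocks. Being simple, $X(\alpha)$ is a character
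$$\prod_{j=0}^s(\det V^j)^{m_j}.$$
A weight of the diagonal torus in $E(\alpha)^{\otimes r}$ has at most $r$ non-zero coordinates. For almost all $\alpha$ every block has size greater than $r$, so all the $m_j$ are zero. Hence $X\cong\one$.

Now let $X$ have length $m$. By what we have just proved, almost all the $X(\alpha)$ have dimension $m$ and have zero as their only weight. Root subgroups act trivially on such a module, since their action shifts weights by multiples of a root. Thus $X\cong\one^{\oplus m}$.
\end{proof}

\subsection{Conditions forcing finite length}\label{sharp}
In any tensor category the evaluation $Y^\vee\otimes Y\to\one$ is an epimorphism for $Y\neq0$, because it is non-zero and $\one$ is simple. It follows that a tensor product of non-zero objects is non-zero. The first assertion below is known (see \cite{D2} and \cite[\S4]{CEO}); we include the short proof.

\begin{propose}\label{force}
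Let $X$ be an object of a tensor category, having a filtration with $m$ non-zero factors $X_1,\dots,X_m$.
\begin{enumerate}
\item The map $k\fS_m\to\End(X^{\otimes m})$ is injective.
\item If $R$ is a non-zero projective object, then
$$m\leq\dim\Hom(R^\vee\otimes R,X^\vee\otimes X).$$
\end{enumerate}
In particular, a Hom-finite tensor category with a non-zero projective object is pre-Tannakian.
\end{propose}
\begin{proof}
(1) The tensor product filtration on $X^{\otimes m}$ is $\fS_m$-stable, with associated graded object $(\bigoplus_iX_i)^{\otimes m}$. The elements of $\fS_m$ map the non-zero summand $X_1\otimes\dots\otimes X_m$ isomorphically onto $m!$ different summands. So they act by linearly independent endomorphisms.

(2) The object $Q=R^\vee\otimes R$ is projective and $\Hom(Q,\one)\neq0$. Since $X_i^\vee\otimes X_i\to\one$ is an epimorphism, $\Hom(Q,X_i^\vee\otimes X_i)\neq0$ for each $i$. The object $X^\vee\otimes X$ has a filtration with factors $X_i^\vee\otimes X_j$, and the functor $\Hom(Q,-)$ is exact.
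\end{proof}

\section{Higher extensions}
In this section $F$ has characteristic zero.

\subsection{A de Rham resolution}\label{derham}
Fix a finite set $S\subseteq I$ and an index $\alpha$ with $S\subseteq S_\alpha$. Write $P,L,N$ for $P_S(\alpha),L_S(\alpha),N_S(\alpha)$, and $\fn$ for the Lie algebra of $N$. Let $h$ be the endomorphism of $V(\alpha)$ which is multiplication by $-j$ on the block $V^j$ of \eqref{blocks}. It is the derivative of a central cocharacter of $L$. So it acts diagonally, with integer eigenvalues, on every $P$-module, and it kills the $L$-invariants. Its eigenvalues on
$$\fn=\bigoplus_{i<j}\Hom_F(V^j,V^i)$$
are at least $1$. Its eigenvalues on $E(\alpha)^{\otimes r}$ lie between $-rs$ and $rs$.

The group $P$ acts by conjugation on the affine space $h+\fn$. An element of $h+\fn$ is block triangular with distinct scalars on the diagonal. It is therefore diagonalisable, and its eigenspaces split the flag. It follows that $u\mapsto uhu^{-1}$ is an isomorphism from $N$ onto $h+\fn$. The stabiliser of $h$ is $L$, so
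$$A:=\cO(h+\fn)\cong\cO(P/L)=\Ind_L^PF.$$
Let $A_m\subseteq A$ be the $P$-submodule of polynomial functions of degree at most $m$. Then $A_0=F$ and $A_m/A_{m-1}\cong\Sym^m\fn^*$. Moreover $A_m$ is a quotient of $\Sym^m(F\oplus\End_F(V(\alpha))^*)$. Hence it is a subquotient of $E(\alpha)^{\otimes2m}$.

\begin{lemma}\label{complex}
For every $P$-module $Z$, the $P$-module $Z\otimes A$ is injective, and $H^*(P,Z)$ is the cohomology of a complex with terms $(Z\otimes\bigwedge^i\fn^*)^L$.
\end{lemma}
\begin{proof}
By the tensor identity $Z\otimes A\cong\Ind_L^PZ$. This is injective, because every $L$-module is injective in characteristic zero and induction preserves injectives.

The de Rham complex of the affine space $h+\fn$ is a $P$-equivariant resolution
$$0\to F\to A\to A\otimes\fn^*\to A\otimes\textstyle\bigwedge^2\fn^*\to\cdots$$
Tensoring with $Z$ gives an injective resolution of $Z$, by the first part. By Frobenius reciprocity its terms have the stated $P$-invariants.
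\end{proof}

\begin{lemma}\label{vanish}
Let $Z$ be a subquotient of the $P$-module $E(\alpha)^{\otimes r}$. Then
\begin{enumerate}
\item $H^i(P,Z)=0$ for $i>rs$;
\item $H^i(P,Z\otimes A_{rs})=0$ for $i>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The eigenvalues of $h$ on $Z\otimes\bigwedge^i\fn^*$ are at most $rs-i$. For $i>rs$ there are no non-zero $L$-invariants, and we apply Lemma~\ref{complex}.

(2) The eigenvalues of $h$ on $A/A_{rs}$ are at most $-rs-1$. So they are negative on $Z\otimes(A/A_{rs})\otimes\bigwedge^i\fn^*$ for every $i\geq0$. By Lemma~\ref{complex} all the cohomology of $Z\otimes(A/A_{rs})$ vanishes. Thus $H^i(P,Z\otimes A_{rs})\cong H^i(P,Z\otimes A)$, which is zero for $i>0$.
\end{proof}

\subsection{Finiteness of Ext}
Fix an object $X$ of $\cT_I$. For $Y$ in $\cT_I$ put
$$T^i(Y)=\prod\nolimits_\cU H^i\bigl(B(\alpha),X(\alpha)^*\otimes Y(\alpha)\bigr).$$
A short exact sequence of $\cT_I$ is represented by short exact sequences of $B(\alpha)$-modules for almost all $\alpha$, and ultraproducts preserve exactness. So the $T^i$ form a cohomological $\delta$-functor on $\cT_I$, with $T^0=\Hom(X,-)$.

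\begin{thm}\label{extfin}
For all objects $X,Y$ of $\cT_I$ we have $\Ext^i(X,Y)\cong T^i(Y)$, and $\bigoplus_{i\geq0}\Ext^i(X,Y)$ is finite dimensional over $k$.
\end{thm}
\begin{proof}
Let $Z=X^\vee\otimes Y$ have type $(S,r)$ and put $s=|S|$. The modules $A_{rs}$ of \S\ref{derham}, defined for almost all $\alpha$, give an object of type $(S,2rs)$, which we still denote by $A_{rs}$. The constant functions give a monomorphism $Y\to Y\otimes A_{rs}$ in $\cT_I$. By Lemmas~\ref{restrict} and~\ref{vanish}(2) we have $T^i(Y\otimes A_{rs})=0$ for $i>0$.

Hence $T^i$ is effaceable for $i>0$, and the $\delta$-functor $T^*$ is universal (see \cite[2.2.1]{G}). The Yoneda functors $\Ext^*(X,-)$ also form a universal $\delta$-functor, and the two agree in degree zero. This proves the first claim.

By Lemma~\ref{restrict}, $T^i(Y)$ is the ultraproduct of the spaces $H^i(P_S(\alpha),Z(\alpha))$. It vanishes for $i>rs$ by Lemma~\ref{vanish}(1). For each $i$ the modules $Z(\alpha)\otimes\bigwedge^i\fn^*$ form an object of type $(S,r+2i)$. Their $L_S(\alpha)$-invariants are fixed by $W_S(\alpha)$, so almost all of them have dimension at most $C(S,r+2i)$, by Lemma~\ref{bound}. By Lemma~\ref{complex} we obtain
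$$\sum_{i\geq0}\dim_k\Ext^i(X,Y)\leq\sum_{i=0}^{rs}C(S,r+2i).\qedhere$$
\end{proof}

\begin{cor}
There is a tensor category $\cT$ over $\C$, generated by one object, such that $\bigoplus_i\Hom(K,K'[i])$ is finite dimensional for all $K,K'$ in $D^b(\cT)$, and such that the generator is non-zero and has no simple subquotient.
\end{cor}
\begin{proof}
Take $F=\C$ and $I=\Q$. The first property follows from Theorem~\ref{extfin}, by induction on the number of non-zero cohomology objects of $K$ and $K'$. The second follows from Proposition~\ref{chain}.
\end{proof}

\begin{remark}\label{limit}
In any characteristic, for a fixed finite $S\subseteq I$, the objects having type $(S,r)$ for some $r$ form a full abelian tensor subcategory of $\cT_I$. It is pre-Tannakian by Lemma~\ref{bound}. Every finite set of morphisms of $\cT_I$ lies in one of these subcategories. We do not know whether a Hom-finite tensor category can have objects of infinite length if it is generated by finitely many morphisms under sums, tensor products, duals, kernels and cokernels.
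\end{remark}

\begin{thebibliography}{99}
\bibitem{CPSK} E. Cline, B. Parshall, L. Scott and W. van der Kallen, \emph{Rational and generic cohomology}, Invent. Math. \textbf{39} (1977), 143--163.
\bibitem{CEO} K. Coulembier, P. Etingof and V. Ostrik, \emph{On Frobenius exact symmetric tensor categories}, with an appendix by A. Kleshchev, Ann. of Math. \textbf{197} (2023), 1235--1279.
\bibitem{D1} P. Deligne, \emph{Cat\'egories tannakiennes}, in The Grothendieck Festschrift II, Progr. Math. \textbf{87}, Birkh\"auser, 1990, 111--195.
\bibitem{D2} P. Deligne, \emph{Cat\'egories tensorielles}, Mosc. Math. J. \textbf{2} (2002), 227--248.
\bibitem{D3} P. Deligne, \emph{La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel}, in Algebraic Groups and Homogeneous Spaces, Tata Inst. Fund. Res., 2007, 209--273.
\bibitem{DM} P. Deligne and J. S. Milne, \emph{Tannakian categories}, in Lecture Notes in Math. \textbf{900}, Springer, 1982, 101--228.
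\bibitem{E} P. Etingof, \emph{Representation theory in complex rank, II}, Adv. Math. \textbf{300} (2016), 473--504.
\bibitem{G} A. Grothendieck, \emph{Sur quelques points d'alg\`ebre homologique}, T\^ohoku Math. J. \textbf{9} (1957), 119--221.
\bibitem{H1} N. Harman, \emph{Stability and periodicity in the modular representation theory of symmetric groups}, arXiv:1509.06414.
\bibitem{H2} N. Harman, \emph{Deligne categories as limits in rank and characteristic}, arXiv:1601.03426.
\bibitem{J} J. C. Jantzen, \emph{Representations of Algebraic Groups}, second edition, Math. Surveys Monogr. \textbf{107}, Amer. Math. Soc., 2003.
\end{thebibliography}

\end{document}
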